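\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\KK}{\mathrm{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
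\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The Iwasawa invariants of $p$-adic moments of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kriz and Nordentoft expressed the $p$-adic valuation of weighted moments of order $p$ twists of modular $L$-values through two constants $\mu$ and $\lambda$, where $\mu$ may be infinite. For odd $p$ and any set of Taylor--Wiles primes of positive upper density, we prove that $\mu<\infty$ is equivalent to a central case of Kato's main conjecture. This gives finiteness in arbitrary rank for large classes of forms. For elliptic curves satisfying standard hypotheses we compute $\mu$ for moments of every order in terms of $p$-Selmer ranks, and we find the least value of $\lambda$ for moments of order less than $p$.
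\end{abstract}
\maketitle

\section{Introduction}
Much of the content of an asymptotic formula for a moment of $L$-functions lies in its constants. In the archimedean theory they are predicted by random matrix theory \cite{CFKRS}. For the $p$-adic valuations of twists of $p$-power conductor they are Iwasawa invariants, which are finite by a theorem of Rohrlich \cite{Roh} and are tied to Selmer groups by the main conjecture. Kriz and Nordentoft \cite{KN2} found a formula of the same shape for twists of fixed order $p$. In this paper we study the finiteness of its constants and their relation to Selmer groups.

\subsection{Horizontal $p$-adic moments}
Fix an odd prime $p$, an embedding $\overline{\Q}\subset\C_p$, and compatible primitive roots of unity $\zeta_{p^n}$. We normalize $v_p(p)=1$. Let $f_1,\dots,f_m$ be newforms of even weight and trivial nebentypus, not necessarily distinct, and let $N$ be the product of their levels. A prime $\ell\nmid N$ with $\ell\equiv1\bmod p$ is a \emph{joint Taylor--Wiles prime} if every $a_{f_i}(\ell)-2$ is a $p$-adic unit. Let $\LL=(\ell_n)_{n\ge1}$ be a sequence of distinct primes $\ell_n\equiv 1\bmod p$ not dividing $N$, all but finitely many of which are joint Taylor--Wiles primes. We call the others \emph{exceptional}.

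Let $\XX$ be the group of Dirichlet characters $\chi$ with $\chi^p=\one$ whose conductor $D_\chi$ is a product of primes in $\LL$. For $f=f_i$ of weight $k$ and $\chi\in\XX$ put
\[
e_{f,\ell}(\chi)=a_f(\ell)\ell^{1-k/2}-\chi^{(\ell)}(\ell)-\overline{\chi}^{(\ell)}(\ell),
\]
where $\chi^{(\ell)}$ is the prime-to-$\ell$ component of $\chi$, and
\begin{equation}\label{eq:Lstar}
L_f^*(\chi)=\mathfrak g(\overline\chi)\frac{L(f,\chi,k/2)}{\Omega_f^+}
\prod_{\substack{\ell\nmid D_\chi\\ \text{exceptional}}}e_{f,\ell}(\chi)
\prod_{\substack{\ell\mid D_\chi\\ \text{not exceptional}}}e_{f,\ell}(\chi)^{-1}.
\end{equation}
Here $\mathfrak g$ is the Gauss sum and $\Omega_f^+$ is the period of \cite{KN1}. We call $\chi$ \emph{regular} if the first product is non-zero for every $f_i$. This is automatic when there are no exceptional primes.

Choose generators $b_j$ of $(\Z/\ell_j)^\times$, viewed as elements of $\prod_n(\Z/\ell_n)^\times$, and let $\chi_n\bmod\ell_n$ satisfy $\chi_n(b_n)=\zeta_p$. The moments in question are
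\[
\mathcal M_n=\frac1{p^{n-1}}\sum_{\substack{\chi\in\XX\\ D_\chi\mid\ell_1\cdots\ell_{n-1}}}\ \prod_{i=1}^mL^*_{f_i}(\chi\chi_n)\prod_{j=1}^{n-1}\frac{\zeta_{p^{n-j+1}}-1}{\zeta_{p^{n-j+1}}\overline\chi(b_j)-1}.
\]
By \cite[Theorem 1.1]{KN2} there are $\mu\in\Q_{\ge0}\cup\{\infty\}$ and $\lambda\in\Z_{\ge0}$ such that for all large $n$
\begin{equation}\label{eq:KN}
v_p(\mathcal M_n)=\mu-\frac1{p-1}+\frac{\lambda+1}{p^n-p^{n-1}}.
\end{equation}
Kriz and Nordentoft expect that $\mu<\infty$ when $\LL$ is not too sparse. They also ask how $\mu$ and $\lambda$ depend on the forms, on the primes and their ordering, and on the $b_j$ \cite[Remark 1.3 and Section 4]{KN2}.

\subsection{Previous results}
The finiteness of $\mu$ amounts to the simultaneous non-vanishing of the $L^*_{f_i}(\chi)$ for some $\chi\in\XX$. The non-vanishing results for fixed odd order of Fearnley--Kisilevsky--Kuwata \cite{FKK}, and the simultaneous ones of Kriz--Nordentoft \cite{KN1} and Fischer--Nordentoft \cite{FN}, start from forms of analytic rank zero. In positive rank, \cite{KN1} treats a single elliptic curve satisfying Kurihara's conjecture, by inserting suitably chosen exceptional primes into $\LL$. We know of no earlier result in positive rank for sequences of Taylor--Wiles primes alone, or for several distinct forms.

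The constants are determined in two cases in \cite[Section 4]{KN2}. One has $(\mu,\lambda)=(0,0)$ if the untwisted values are $p$-adic units. One has $(\mu,\lambda)=(0,1)$ for the first moment of an elliptic curve satisfying Kurihara's conjecture in rank one, with $\ell_1$ a suitable exceptional prime.

\subsection{Statement of results}
Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension of $\Q$. Let $\Lambda=\OO\llbracket t\rrbracket$ be its Iwasawa algebra over a large enough $p$-adic integer ring $\OO$, with augmentation ideal $(t)$. Let $V_f$ be the self-dual twist of the Galois representation of $f$, so that $V_f=V_pE$ for an elliptic curve $E$. For $\chi\in\XX$ write $\HH^i_\chi$ for the Iwasawa cohomology of $V_f\otimes\chi$ along $\Q_\infty$, taken over $\Z[1/p]$ as in \cite[\S12]{Kato}, and $\zz_\chi\in\HH^1_\chi$ for Kato's zeta element. Localized at $(t)$, Kato's main conjecture \cite[Conjecture 12.10]{Kato} reads
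\begin{equation}\tag*{$\KK(f,\chi)$}
\length_{(t)}\big(\HH^1_\chi/\Lambda[\tfrac1p]\zz_\chi\big)=\length_{(t)}\HH^2_\chi .
\end{equation}

\begin{theorem}\label{thm:finite}
Suppose that $\LL$ has positive upper density in the primes. Then $\mu<\infty$ if and only if there is a regular $\chi_0\in\XX$ such that $\KK(f_i,\chi_0)$ holds for $i=1,\dots,m$.
\end{theorem}

Beyond the existence of $\LL$, nothing is assumed about the ranks, the Galois images, or the behaviour of the forms at $p$. Taking $\chi_0=\one$ gives an unconditional statement.

\begin{corollary}\label{cor:finite}
Let $\LL$ be a sequence of joint Taylor--Wiles primes of positive upper density. Then $\mu<\infty$ provided that each $f_i$ is of one of the following types:
\begin{enumerate}
\item a form with non-zero central value;
\item a form with complex multiplication;
\item the form of an elliptic curve $E$ with good ordinary reduction at $p\ge5$ and $E[p]$ irreducible;
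\item the form of a semistable elliptic curve with good supersingular reduction at $p\ge5$;
\item the form of an elliptic curve of analytic rank one and conductor not divisible by $p^2$.
\end{enumerate}
\end{corollary}

Further cases of the main conjecture in higher weight are proved in \cite{CLW,Xu}.

To compute the constants we specialize to elliptic curves $E_1,\dots,E_s$ over $\Q$. The list $f_1,\dots,f_m$ now consists of the form of $E_j$ repeated $m_j\ge1$ times, and the periods are the N\'eron periods. We put $r_j=\dim_{\F_p}\Sel_p(E_j/\Q)$ and assume:
\begin{itemize}
\item[(H)] We have $p\ge5$, and $\LL$ has no exceptional primes. Each $E_j$ has good reduction at $p$, surjective mod $p$ representation and Tamagawa numbers prime to $p$. The modules $E_j[p]$ are pairwise non-isomorphic. Each $E_j$ is ordinary at $p$ or semistable.
\end{itemize}
The last condition serves only to guarantee Kato's integral main conjecture.

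Let $Y$ be an $r\times r$ matrix of indeterminates. The partial derivatives of $(\det Y)^m$ of order $rm$ are integers, and we denote their greatest common divisor by $g(r,m)$. For example,
\[
g(0,m)=1,\qquad g(1,m)=m!,\qquad g(2,m)=m!\gcd_{0\le i\le m}i!\,(m-i)!.
\]

\begin{theorem}\label{thm:mu}
Assume \textup{(H)} and that $\LL$ has positive upper density. Then
\[
\mu=\sum_{j=1}^s v_p\big(g(r_j,m_j)\big).
\]
In particular $\mu$ is independent of $\LL$, and $\mu=0$ if and only if $m_j<p$ whenever $r_j>0$. For the $m$-th moment of one curve of $p$-Selmer rank $r$ we have $\mu=\frac{rm}{p-1}+O_r(\log 2m)$.
\end{theorem}

\begin{theorem}\label{thm:lambda}
Assume \textup{(H)} and that $m_j<p$ for all $j$. Put $\varrho=\sum_jm_jr_j$, write $\varrho=a(p-1)+b$ with $0\le b<p-1$, and set
\[
\lambda_0=(b+1)p^a-1.
\]
There are sets $\mathcal P_0,\dots,\mathcal P_{a+1}$ of joint Taylor--Wiles primes, of positive density and independent of $\LL$, such that the following hold.
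\begin{enumerate}
\item If $\LL$ has positive upper density, then the base $p$ digits of $\lambda$ have sum at least $\varrho$, and so $\lambda\ge\lambda_0$. If moreover $\varrho>0$ and $\ell_1\in\mathcal P_0$, then $\lambda>\lambda_0$.
\item If $\ell_i\in\mathcal P_i$ for $1\le i\le a+1$, then $\mu=0$, $\lambda=\lambda_0$, and \eqref{eq:KN} holds for all $n\ge a+1$.
\end{enumerate}
\end{theorem}

Thus $\lambda$ does depend on the ordering of the primes when $\varrho>0$. Neither constant ever depends on the $b_j$, see Lemma \ref{lem:digits}.

\begin{remark}
We do not prove that $\mu<\infty$ for all newforms. By Theorem \ref{thm:finite}, for sequences of positive upper density, what is missing is exactly a case of Kato's conjecture. Apart from Theorem \ref{thm:lambda}(2), our theorems say nothing about sequences of density zero.
\end{remark}

\begin{remark}
For $p=2$, which is allowed in \cite{KN2}, finiteness can fail. The curve $y^2+y=x^3-x$ has conductor and discriminant $37$, root number $-1$, and mod $2$ image $S_3$. Its Taylor--Wiles primes have Frobenius of order $3$, so they split in $\Q(\sqrt{37})$. Those congruent to $1$ modulo $4$ have density $1/6$, and all quadratic twists built from them have root number $-1$.
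\end{remark}

\begin{remark}
The proofs rest on a square matrix $A$ of horizontal measures which presents the Selmer complex. Its derivatives are height pairings in the sense of Mazur--Tate \cite{MT} and Nekov\'a\v r \cite[Chapter 11]{Nek}. Taylor--Wiles primes are the silent primes of Mazur--Rubin \cite{MR}, and they cannot change the residual Selmer group. We show that they do move the derivatives of $A$, through commutators in a Heisenberg extension. Controlling pairings by nilpotent extensions is an idea familiar from the work of Smith \cite{Smith}. Chevalley--Warning congruences in group rings, combined with Kato's divisibility in the cyclotomic variable, were used for $p=2$ by OpenAI \cite{OA} and Burungale--Tian \cite{BT2}. Lemma \ref{lem:CW} and Proposition \ref{prop:open} are of that kind.
\end{remark}

\section{Recollections and complements on horizontal measures}
In this section we read off $\mu$ and $\lambda$ from a horizontal measure and prove the algebraic lemmas needed later. Let $\OO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$ and residue field $\Bbbk$. For a subgroup $\YY\subset\XX$ let $K_\YY$ be the field it cuts out, and let $G_\YY=\Gal(K_\YY/\Q)$. The letter $H$ always denotes a finite subgroup of $\XX$, and $\mm$ denotes the maximal ideal of $\Bbbk[G_H]$. The involution $\gamma\mapsto\gamma^{-1}$ of a group ring is written $\iota$.

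\subsection{The digit map}
Let $G=G_\XX$, let $\gamma_i\in G$ be the image of $b_i$, and put $X_i=\gamma_i-1$. Every $\nu\in\OO\llbracket G\rrbracket$ has a unique expansion $\sum_{\mathbf a}c_{\mathbf a}X^{\mathbf a}$, where $\mathbf a=(a_i)$ runs over finitely supported sequences with $0\le a_i<p$. Put $|\mathbf a|=\sum a_i$ and $[\mathbf a]=\sum a_ip^{i-1}$.

By \cite[Corollary 5.4]{KN1} there are measures $\nu_f\in\OO\llbracket G\rrbracket$ with $\nu_f(\chi)=L_f^*(\chi)$. The digit map followed by the Amice transform is the continuous $\OO$-linear map $\nu\mapsto F_\nu(t)$ which sends $\prod\gamma_i^{a_i}$ to $(1+t)^{[\mathbf a]}$. For $\nu=\prod_i\nu_{f_i}$, \cite[Corollary 3.4]{KN2} gives
\begin{equation}\label{eq:moment}
\mathcal M_n=\frac{\zeta_{p^n}-1}{\zeta_p-1}F_\nu(\zeta_{p^n}-1).
\end{equation}

\begin{lemma}\label{lem:digits}
Write $\nu=\prod_i\nu_{f_i}=\sum c_{\mathbf a}X^{\mathbf a}$. Then $\mu=\min v_p(c_{\mathbf a})$. If $\nu\ne0$, then
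\[
\lambda=\min\{[\mathbf a]:v_p(c_{\mathbf a})=\mu\},
\]
and \eqref{eq:KN} holds as soon as $(p^n-p^{n-1})v_p(\pi)>\lambda$. The two minima are unchanged if $\nu$ is multiplied by a unit or if the $b_j$ are changed.
\end{lemma}
\begin{proof}
By linearity $X^{\mathbf a}$ is sent to $\prod((1+t)^{p^{i-1}}-1)^{a_i}\equiv t^{[\mathbf a]}\bmod p$. Since $\mathbf a\mapsto[\mathbf a]$ is injective, the two minima are the Weierstrass invariants of $F_\nu$. The first claims now follow from \eqref{eq:moment}. Modulo $p$ the product $X^{\mathbf a}X^{\mathbf a'}$ is either $0$ or a monomial of index $[\mathbf a]+[\mathbf a']$. Changing $b_j$ multiplies $X_j$ by a unit. This gives the last claim.
\end{proof}

\subsection{A topology on characters}
Assume here that $\zeta_p\in\OO$, and put $\varpi=\zeta_p-1$. Let $\YY\subset\XX$ be an infinite subgroup. We give it the coarsest topology in which $\chi\mapsto\nu(\chi)$ is continuous for all $\nu\in\OO\llbracket G_\YY\rrbracket$. Translations are homeomorphisms, and the sets
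\begin{equation}\label{eq:W}
W=\{\chi\in\YY:\nu_i(\chi)\equiv\nu_i(\one)\bmod\varpi^d\text{ for }1\le i\le q\}
\end{equation}
form a basis of neighbourhoods of $\one$.

\begin{lemma}\label{lem:sup}
If $\nu\in\OO[G_H]$ satisfies $\nu(\chi)\equiv0\bmod\varpi^d$ for all $\chi\in H$, then its image in $\Bbbk[G_H]$ lies in $\mm^d$.
\end{lemma}
\begin{proof}
Choose a basis $\gamma_1,\dots,\gamma_n$ of $G_H$ and expand $\nu=\sum c_{\mathbf a}X^{\mathbf a}$. If $\chi(\gamma_i)=\zeta_p^{x_i}$, then $X^{\mathbf a}(\chi)/\varpi^{|\mathbf a|}\equiv x^{\mathbf a}\bmod\varpi$. The monomials $x^{\mathbf a}$ form a basis of the functions on $\F_p^n$, so the matrix $(X^{\mathbf a}(\chi)/\varpi^{|\mathbf a|})$ is invertible over $\OO$. Hence $\varpi^d$ divides every $c_{\mathbf a}\varpi^{|\mathbf a|}$.
\end{proof}

\begin{lemma}\label{lem:CW}
For $W$ as in \eqref{eq:W} there is a constant $C_W$ with the following property. Let $H\subset W$ be a subgroup of dimension $n$, and let $\Psi\subset\YY$ be a subgroup of finite dimension greater than $C_W(n+1)^{d-1}$. Then $H\langle\psi\rangle\subset W$ for some non-trivial $\psi\in\Psi$. In particular, $W$ contains subgroups of every finite dimension.
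\end{lemma}
\begin{proof}
Push $\nu_i$ forward to $G_H\times G_\Psi$ and expand in the variables of $G_H$, so that $\nu_i=\sum c_{i,\mathbf a}X^{\mathbf a}$ with $c_{i,\mathbf a}\in\OO[G_\Psi]$. It suffices to solve
\[
c_{i,\mathbf a}(\psi^j)\equiv c_{i,\mathbf a}(\one)\bmod\varpi^d\qquad(1\le i\le q,\ |\mathbf a|<d,\ 1\le j<p).
\]
These are at most $qp(n+1)^{d-1}$ congruences. Take a basis $(\psi_l)$ of $\Psi$ and put $\psi=\prod\psi_l^{x_l}$ with $x_l\in\{0,1\}$. Since $\zeta_p^{jx_l}-1=(\zeta_p^j-1)x_l$, each difference $c_{i,\mathbf a}(\psi^j)-c_{i,\mathbf a}(\one)$ is congruent modulo $\varpi^d$ to a polynomial in $x$ of degree less than $d$ without constant term. Taking coordinates in a $\Z_p$-basis of $\OO$, it suffices to make $O_W((n+1)^{d-1})$ such polynomials $P\in\Z_p[x]$ divisible by $p^d$.

By Lucas' theorem, $Q(x)=\prod_P\binom{P(x)-1}{p^d-1}\in\Z_p$ is a unit exactly at the solutions. For suitable $C_W$ we have $\deg Q<\dim\Psi$, and then $\sum_x(-1)^{\sum x_l}Q(x)=0$. As $Q(0)$ is a unit, there is a solution $x\ne0$. The last claim follows by induction, taking $\Psi\cap H$ trivial.
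\end{proof}

\subsection{Derivatives and divided powers}
Using $\zeta_p$ we also regard $\psi\in\YY$ as an additive character $G_\YY\to\F_p$. For $H\subset\YY$ we have a derivation
\[
\partial_\psi:\OO\llbracket G_\YY\rrbracket\to\Bbbk[G_H],\qquad\gamma\mapsto\psi(\gamma)\bar\gamma,
\]
where $\bar\gamma$ is the image of $\gamma$ in $G_H$. It is additive in $\psi$ and factors through $\Bbbk[G_{H\langle\psi\rangle}]$. It maps the $j$-th power of the maximal ideal of that ring into $\mm^{j-1}$.

For a finite family of variables $Y=(Y_i)$, let $\Z_p\langle Y\rangle$ be the $\Z_p$-span of the monomials $\prod Y_i^{a_i}/a_i!$ with $a_i\ge0$.

\begin{lemma}\label{lem:PD}
Let $\xi=(\xi_i)$ be elements of the maximal ideal of $\Z_p\llbracket G\rrbracket$ and let $\Phi\in\Z_p\langle Y\rangle$. Then $\Phi(\xi)\in\Z_p\llbracket G\rrbracket$. If $\partial_\psi\xi_i\in\mm$ for all $i$, then in $\F_p[G_H]$ we have
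\[
\partial_\psi(\Phi(\xi))=\sum_i\frac{\partial\Phi}{\partial Y_i}(\xi)\,\partial_\psi\xi_i .
\]
\end{lemma}
\begin{proof}
Write $\xi^{[n]}=\xi^n/n!$. If $\gamma^p=1$, then $(\gamma-1)^p\in p(\gamma-1)\Z_p[\gamma]$. As $v_p(n!)\le(n-1)/(p-1)$ for $n\ge1$, all $(\gamma-1)^{[n]}$ are integral, and so are all $p^{[n]}$. In each finite group ring the elements with integral divided powers form an ideal. This proves the first claim.

For the second claim the Leibniz rule reduces us to $\Phi=Y^{[n]}$ in one variable. Push forward along $G\to G_H\times\F_p$, $\gamma\mapsto(\bar\gamma,\psi(\gamma))$, and let $1+X$ be the generator of the second factor. Then $\partial_\psi$ is the coefficient of $X$ modulo $(p,X^2)$. Write $\xi=\xi'+X\xi''$ with $\xi'\in\Z_p[G_H]$. By hypothesis both $\xi'$ and $\xi''$ lie in the maximal ideal. Hence
\[
\xi^{[n]}=\sum_j\xi'^{[n-j]}X^j\xi''^{[j]}\equiv\xi'^{[n]}+X\xi'^{[n-1]}\xi''\bmod X^2.\qedhere
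\]
\end{proof}

\section{The commutator construction}
In this section we present Selmer complexes by matrices of horizontal measures, and we show that the derivatives of these matrices take many values. For a number field $F$ we write $\GG_F$ for its absolute Galois group. We write $\GG_v\subset\GG_\Q$ for a decomposition group at $v$, and $\GG_S$ for the largest quotient of $\GG_\Q$ unramified outside $S\cup\{\infty\}$.

\subsection{Selmer matrices}
Let $\Sigma$ be a finite set of primes containing the exceptional primes and the divisors of $pN$. Let $\XX_\Sigma\subset\XX$ be the subgroup of characters trivial on $\GG_v$ for all $v\in\Sigma$. It has finite index. We treat two cases at once.
\begin{itemize}
\item[(I)] $\YY=\XX_\Sigma$, $\zeta_p\in\OO$, and $T$ is a stable $\OO$-lattice in $V_f\otimes\chi_0$, for some $f=f_i$ and $\chi_0\in\XX$.
\item[(II)] (H) holds, $\YY=\XX$, $\OO=\Z_p$, $T=\bigoplus_jT_pE_j$, and $\Sigma=\{v:v\mid pN\}$.
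\end{itemize}
Put $V=T[1/p]$ and $\bar T=T/\pi T$. For $H\subset\YY$ put $R_H=\OO[G_H]$. Let $T_H=T\otimes R_H$, with $\sigma$ acting as $\sigma\otimes\bar\sigma$, and let $T_H^*=\Hom_{R_H}(T_H,R_H)(1)$. Let $S\subset\Sigma\cup\LL$ be a finite set containing $\Sigma$ and the primes at which $T_H$ ramifies.

A Frobenius element at $\ell\in\LL\setminus\Sigma$ fixes $\zeta_p$ and has no eigenvalue $1$ on $\bar T$ or $\bar T^*$. So these modules have no global invariants, and $\RG(\GG_S,T_H)$ and $\RG(\GG_S,T_H^*)$ are perfect of amplitude $[1,2]$. Moreover all local cohomology of $T_H$ and $T_H^*$ at such $\ell$ vanishes, so nothing below depends on $S$.

Let $v\in\Sigma$. The Euler factors of a newform have no pole at the centre, so $H^0(\Q_v,T_H)=H^0(\Q_v,T_H^*)=0$. Let $H^1_f(\Q_v,T_H)$ be the preimage of the Bloch--Kato subspace, put $U_v=H^1_f(\Q_v,T_H)[-1]$, and let $J_v$ be the cone of $U_v\to\RG(\Q_v,T_H)$. The Selmer complex $C_H$ is defined by the triangle
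\begin{equation}\label{eq:triangle}
C_H\longrightarrow\RG(\GG_S,T_H)\longrightarrow\bigoplus_{v\in\Sigma}J_v .
\end{equation}
We define $U_v^*$ and $C_H^*$ from $T_H^*$ in the same way.

\begin{lemma}\label{lem:matrix}
We have $C_H^*\simeq\RHom_{R_H}(C_H,R_H)[-3]$. There is a matrix $A\in M_r(\OO\llbracket G_\YY\rrbracket)$, with entries in the maximal ideal, such that $C_H\simeq[R_H^r\xrightarrow{A}R_H^r]$ in degrees $1,2$, compatibly in $H$. Furthermore:
\begin{enumerate}
\item $\dim H^1_f(\Q,V\otimes\chi)=r-\operatorname{rank}A(\chi)$ for $\chi\in\YY$.
\item For a quotient ring $\Omega$ of $R_H$, the map $H^1(C_H\otimes^{\mathbf L}\Omega)\to H^1(\GG_S,T_H\otimes\Omega)$ is injective, and likewise for $C_H^*$. The two images are orthogonal under every local cup product.
\item In case \textup{(II)} we may take $A=\operatorname{diag}(A_1,\dots,A_s)$ with $A_j$ of size $r_j$.
\end{enumerate}
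\end{lemma}
\begin{proof}
In case (I) we have $H^1_f(\Q_v,T_H)=H^1_f(\Q_v,T)\otimes R_H$. In case (II) this module is the sum of the $p$-adic completions of the groups $E_j(K_H\otimes\Q_v)$. These are cohomologically trivial by Lang's theorem, because $K_H/\Q$ is a $p$-extension unramified at $v$ and the Tamagawa numbers are prime to $p$ (compare \cite{BMC}). So in both cases $U_v$ and $U_v^*$ are perfect of amplitude $[0,1]$ and commute with derived base change in $H$.

Local duality gives $J_v\simeq\RHom(U_v^*,R_H)[-2]$, which has amplitude $[1,2]$. It also shows that the pairing $U_v\otimes^{\mathbf L}U_v^*\to R_H[-2]$ is zero. These two facts imply (2). Global duality \cite[\S6.3]{Nek} gives the first claim. By \eqref{eq:triangle} both $C_H$ and $C_H^*$ have amplitude $[1,3]$, so by duality they have amplitude $[1,2]$. The Euler characteristic formulas show that the two terms of a minimal representative of $C_H$ have the same rank.

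Minimal representatives are unique up to isomorphism, and invertible matrices lift along $R_{H'}\to R_H$ for $H\subset H'$. So the representatives can be chosen compatibly along a chain exhausting $\YY$, which gives $A$. Now (1) follows by specialization. Claim (3) holds because the image in (2) for $\Omega=\F_p$ is $\bigoplus_j\Sel_p(E_j/\Q)$.
\end{proof}

\subsection{Derivatives of the Selmer matrix}\label{sec:deriv}
Fix $H\subset\YY$ and a non-zero quotient ring $\Omega$ of $\Bbbk[G_H]$ \emph{in which $A$ vanishes}. We let $\partial_\psi$ take values in $\Omega$, and put $M=T_H\otimes\Omega$ and $M^*=T_H^*\otimes\Omega$. Both cohomology groups of $C_H\otimes^{\mathbf L}\Omega$ equal $\Omega^r$. The standard basis of $H^1$ gives classes $x_1,\dots,x_r\in H^1(\GG_S,M)$. By duality the coordinate functions on $H^2$ give classes $y_1,\dots,y_r\in H^1(\GG_S,M^*)$.

Let $F_0=\Q(\zeta_p,\bar T)$ and $F=F_0K_H$. On $\GG_F$ the classes $x_b,y_a$ are homomorphisms. Trivializing the Tate twist by $\zeta_p$, we define
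\[
\alpha(\sigma,\sigma')=\big(\langle x_b(\sigma),y_a(\sigma')\rangle\big)_{a,b}\in M_r(\Omega),\qquad\sigma,\sigma'\in\GG_F .
\]
Let $\BB$ be the additive group generated by the matrices $\alpha(\sigma,\sigma')-\alpha(\sigma',\sigma)$.

The fields $F_0$ and $K_H$ have disjoint ramification, so $\Gal(F/\Q)=\Gal(F_0/\Q)\times G_H$. Conjugating $\sigma$ by $h\in\GG_{F_0}$ multiplies $x_b(\sigma)$ by $\bar h$ and $y_a(\sigma)$ by $\bar h^{-1}$. Therefore
\begin{equation}\label{eq:twist}
u\,\alpha(\sigma,\sigma')-u^\iota\alpha(\sigma',\sigma)\in\BB\qquad\text{for all }u\in\F_p[G_H].
\end{equation}

If $\tau-1$ is invertible on a Galois module, then every class in its $H^1$ contains a unique cocycle vanishing at $\tau$. We call this cocycle \emph{normalized at $\tau$}.

\begin{proposition}\label{prop:comm}
\leavevmode
\begin{enumerate}
\item If $\LL$ has upper density $\delta>0$, then $\BB\cap\{\partial_\psi A:\psi\in\YY\}$ is a subgroup of index at most $1/\delta$ in $\BB$.
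\item In case \textup{(II)} with $H$ trivial, let $B\in\BB$. There is a set of joint Taylor--Wiles primes of positive density, depending on $B$ and the classes $x_b,y_a$ but not on $\LL$, with the following property: if a member $\ell$ belongs to $\LL$, then $\partial_\psi A=B$ for some $\psi$ of conductor $\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\Z[1/S]$ has trivial class group, $H^2(\GG_S,\Omega(1))$ injects into the sum of its localizations. So by Lemma \ref{lem:matrix}(2), for any cocycles representing $x_b$ and $y_a$, there is a cochain $\phi_{ab}:\GG_S\to\Omega(1)$ with
\begin{equation}\label{eq:phi}
\phi_{ab}(\sigma\sigma')=\phi_{ab}(\sigma)+\sigma\phi_{ab}(\sigma')-\langle x_b(\sigma),\sigma y_a(\sigma')\rangle .
\end{equation}
There are finitely many choices of cocycles, and we fix $\phi=(\phi_{ab})$ for each. Let $\Delta$ be a finite quotient of $\GG_S$ through which all these cocycles and cochains factor, and whose field contains $F$ and $\sqrt[p]{v}$ for all $v\in S$. Let $Z\subset\Delta$ be the image of the commutator subgroup of $\GG_F$.

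Suppose that $\tau\in\Delta$ fixes $\zeta_p$ and has no eigenvalue $1$ on $\bar T$. Take the cocycles normalized at $\tau$. They vanish on the group $\langle\tau\rangle Z$, so $\phi$ is a homomorphism on this group. By \eqref{eq:phi} we have $\phi([\sigma,\sigma'])=\alpha(\sigma',\sigma)-\alpha(\sigma,\sigma')$ for $\sigma,\sigma'\in\GG_F$. Hence $\phi(Z)=\BB$.

Consider primes $\ell\in\LL\setminus S$, each with a chosen place whose Frobenius $\mathrm{Fr}_\ell$ lies in $\tau Z$. Define $\psi_\ell$ by $\zeta_p^{\psi_\ell(u)}\equiv u^{(\ell-1)/p}$ at that place. For $v\in S$ we have $\zeta_p^{\psi_\ell(v)}=\tau(\sqrt[p]v)/\sqrt[p]v$, which is independent of $\ell$. We claim that if a finite sum $\psi=\sum n_\ell\psi_\ell$ vanishes on $\GG_v$ for all $v\in S$, then
\begin{equation}\label{eq:height}
\partial_\psi A=\pm\sum_\ell n_\ell\,\phi(\mathrm{Fr}_\ell),
\end{equation}
with a universal sign.

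To see this, adjoin the primes $\ell$ to $S$ to get $S'$. Base change the Selmer complex to $\Omega[\varepsilon]/(\varepsilon^2)$ along $\gamma\mapsto\bar\gamma(1+\psi(\gamma)\varepsilon)$. Its differential becomes $\varepsilon\partial_\psi A$, so $\partial_\psi A$ is the connecting map from $H^1$ to $H^2$ of $C_H\otimes^{\mathbf L}\Omega$. We compute this map on cochains. A Selmer cocycle over $x_b$ consists of $x_b$ and local components, and we lift all of them constantly in $\varepsilon$. For $v\in S$ the local complexes and local conditions are obtained by extension of scalars, because $\psi$ vanishes on $\GG_v$. At the new primes $x_b$ restricts to zero, and the local component is zero. So the lift has coboundary $\varepsilon(\psi\cup x_b,0)$.

The $a$-th coordinate of the class $(\psi\cup x_b,0)$ is its Poitou--Tate pairing with $y_a$. Since $\psi\cup x_b\cup y_a=-d(\psi\cup\phi_{ab})$, this pairing equals $\pm\sum_{v\in S'}\inv_v(\psi\cup\phi_{ab})$. The terms with $v\in S$ vanish. On $\GG_\ell$ the cochain $\phi_{ab}$ is an unramified homomorphism, so the formula for the tame symbol gives $\inv_\ell(\psi\cup\phi_{ab})=\pm n_\ell\phi_{ab}(\mathrm{Fr}_\ell)$. This proves \eqref{eq:height}.

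For (1), let $\mathcal F\subset\Delta$ be the set of elements which are Frobenius elements of infinitely many primes in $\LL$. By Chebotarev's theorem $|\mathcal F|\ge\delta|\Delta|$. So there is $\tau\in\mathcal F$ with $|\mathcal F\cap\tau Z|\ge\delta|Z|$. If $\kappa\in Z$ and $\tau\kappa\in\mathcal F$, choose distinct $\ell,\ell'\in\LL\setminus S$ with Frobenius elements $\tau$ and $\tau\kappa$. Then $\psi=\psi_{\ell'}-\psi_\ell$ lies in $\YY$, and $\partial_\psi A=\pm\phi(\kappa)$ by \eqref{eq:height}. Thus the preimage in $Z$ of the subgroup in (1) has at least $\delta|Z|$ elements.

For (2), raise the Frobenius of a joint Taylor--Wiles prime to a power of $p$, so as to obtain $\tau$ as above of order prime to $p$. Then $\tau$ fixes every $\sqrt[p]v$, and $\phi(\tau)=0$. Choose $\kappa\in Z$ with $\phi(\kappa)=B$. The primes with Frobenius $\tau\kappa$ are joint Taylor--Wiles primes, and \eqref{eq:height} applies to $\psi=\pm\psi_\ell$.
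\end{proof}

\subsection{Density of twists with finite Selmer group}
The next proof plays two counts against each other. Given a subgroup $H$ of dimension $n$ inside a neighbourhood $W$ of precision $d$, enlarging $H$ inside $W$ imposes $O(n^{d-1})$ conditions. Proposition \ref{prop:comm} supplies $\gg n^d$ directions in which $A$ moves.

\begin{theorem}\label{thm:dense}
Suppose that $\LL$ has upper density $\delta>0$, and let $V=V_f\otimes\chi_0$ be as in case \textup{(I)}. Then the set of $\chi\in\XX_\Sigma$ with $H^1_f(\Q,V\otimes\chi)=0$ is open and dense.
\end{theorem}
\begin{proof}
The set is defined by $\det A(\chi)\ne0$, so it is open. Suppose that it misses a non-empty open set $W_0$, and let $r_0\ge1$ be the minimum of $\dim H^1_f(\Q,V\otimes\chi)$ on $W_0$. After a translation, which changes $\chi_0$, we may assume that this minimum is attained at $\one\in W_0$.

\emph{Step 1: the choice of lattice.} Let $\tau$ be a Frobenius element at a prime of $\LL\setminus\Sigma$, and normalize all cocycles at $\tau$. Let $x_0$ be the cocycle of a non-zero class in $H^1_f(\Q,V)$. The $\OO$-span of its values is bounded, non-zero and Galois stable. Since $V$ is irreducible this span is a lattice, and we take it as $T$. The reduction of $x_0$ is a non-zero normalized cocycle. So $x_0$ is a primitive vector of $H^1_f(\Q,T)=\ker A(\one)$.

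After constant changes of basis we may assume that $x_0$ is the last basis vector and that
\[
A=\begin{pmatrix}P&Q\\Q'&P'\end{pmatrix},\qquad A(\one)=\begin{pmatrix}P(\one)&0\\0&0\end{pmatrix},\qquad\det P(\one)\ne0,
\]
where $P'$ has size $r_0$. Choose $e\ge0$ with $\varpi^eP(\one)^{-1}$ integral. Choose $W\subset W_0$ of the form \eqref{eq:W} such that $d\ge e+5$ and the $\nu_i$ include the entries of $A$. For $\chi\in W$ the matrix $\varpi^eP(\chi)^{-1}$ is integral. Since $A(\chi)$ has rank at most $r-r_0$, we have $P'=Q'P^{-1}Q$ at $\chi$. Hence
\begin{equation}\label{eq:small}
A_{rr}(\chi)\equiv0\bmod\varpi^{2d-e}\qquad\text{for all }\chi\in W.
\end{equation}

Let $n$ be large. Apply the last claim of Lemma \ref{lem:CW} with a precision exceeding both $d$ and $n(p-1)$, and then Lemma \ref{lem:sup} to $A-A(\one)$. This gives a subgroup $H\subset W$ of dimension $n$ such that $A$ vanishes in $\Omega=\Bbbk[G_H]$. We use the notation of Section \ref{sec:deriv} and put $x=x_r$, $y=y_r$.

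\emph{Step 2: some $\alpha(\sigma,\sigma')_{rr}$ lies outside $\mm^3$.} The cocycle $x$ lifts $x_0\bmod\pi$, so its values span $M$ by Nakayama's lemma. By Lemma \ref{lem:matrix}(2), $y$ takes a value outside $\mm M^*$.

Let $M_x$ be the $\Omega$-span of $x(\GG_F)$. It is Galois stable, and $x\bmod M_x$ factors through $\Gal(F/\Q)$. Any $h\in\GG_{F_0}$ is central in that group, so
\[
(\bar h-1)x(\sigma)\equiv(\sigma-1)x(h)\bmod M_x\qquad\text{for all }\sigma\in\GG_\Q .
\]
Taking $\sigma=\tau$ gives $x(h)\in M_x$. Therefore $\mm\,x(\sigma)\subset M_x$ for all $\sigma$. In the same way $\mm\,y(\sigma)$ lies in the span of $y(\GG_F)$. It follows that the elements $\alpha(\sigma,\sigma')_{rr}$ generate an ideal containing $\mm^2$. As $\mm^2\ne\mm^3$, one of them lies outside $\mm^3$.

\emph{Step 3: conclusion.} Fix such $\sigma,\sigma'$. Since $p$ is odd, there is $j\in\{d,d+1\}$ for which $\beta=\alpha(\sigma,\sigma')-(-1)^j\alpha(\sigma',\sigma)$ has $\beta_{rr}\notin\mm^3$. For a basis $(\gamma_i)$ of $G_H$ put $t_i=\gamma_i-\gamma_i^{-1}$. Then $\Omega=\Bbbk[t_1,\dots,t_n]/(t_i^p)$ and $t_i^\iota=-t_i$. After renumbering, $\beta_{rr}$ contains a monomial of degree at most $2$ in $t_1,t_2$.

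Let $\mathcal U$ be the $\F_p$-span of the squarefree monomials of degree $j$ in $t_3,\dots,t_n$. For non-zero $u\in\mathcal U$ we have $u\beta_{rr}\notin\mm^{j+3}$, and $u\beta\in\BB$ by \eqref{eq:twist}. So Proposition \ref{prop:comm}(1) yields a subgroup $\Psi\subset\XX_\Sigma$ with
\[
\dim\Psi\ge\binom{n-2}{j}-\log_p(1/\delta)
\]
such that $\partial_\psi A_{rr}\notin\mm^{d+4}$ for all non-trivial $\psi\in\Psi$. For large $n$ this dimension exceeds $C_W(n+1)^{d-1}$. By Lemma \ref{lem:CW} some non-trivial $\psi\in\Psi$ has $H\langle\psi\rangle\subset W$. Then \eqref{eq:small} and Lemma \ref{lem:sup} give $\partial_\psi A_{rr}\in\mm^{2d-e-1}\subset\mm^{d+4}$, a contradiction.
\end{proof}

\section{The finiteness of \texorpdfstring{$\mu$}{mu}}
In this section we show that $\KK(f,\chi)$ is an open condition on $\chi$, and we combine this with Theorem \ref{thm:dense}.

\subsection{Recollections on Kato's zeta elements}
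Let $f=f_i$ and $\chi\in\XX$. Write $\HH^2_{\chi,v}$ for the local Iwasawa cohomology of $V_f\otimes\chi$ at $v$ in degree two. Characteristic ideals are taken in $\Lambda[1/p]$. Applied to the newform $f\otimes\chi$, \cite[Theorems 12.4 and 12.5]{Kato} give the following.
\begin{itemize}
\item[(a)] $\HH^1_\chi$ is free of rank one over $\Lambda[1/p]$, $\HH^2_\chi$ is torsion, and $\zz_\chi\ne0$.
\item[(b)] The fractional ideal $\mathfrak c_\chi=\ch(\HH^1_\chi/\zz_\chi)\ch(\HH^2_{\chi,p})\ch(\HH^2_\chi)^{-1}$ is contained in $\Lambda[1/p]$.
\item[(c)] $L(f,\chi,k/2)\ne0$ if and only if $\zz_\chi$ has non-zero image in $H^1(\Q_p,V_f\otimes\chi)/H^1_f$.
\end{itemize}
Since $H^2(\Q_p,V_f\otimes\chi)=0$, the condition $\KK(f,\chi)$ says that $\mathfrak c_\chi\not\subset(t)$. The following deduction is standard, compare \cite{BT1}.

\begin{lemma}\label{lem:converse}
If $L(f,\chi,k/2)\ne0$, then $\KK(f,\chi)$ holds. If $\KK(f,\chi)$ holds and $H^1_f(\Q,V_f\otimes\chi)=0$, then $L(f,\chi,k/2)\ne0$.
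\end{lemma}
\begin{proof}
In the first case $\zz_\chi\notin t\HH^1_\chi$ by (c), and we conclude by (b). In the second case the Selmer complex of $V_f\otimes\chi$ is acyclic by Lemma \ref{lem:matrix}. By \eqref{eq:triangle} we get $H^2(\GG_S,V_f\otimes\chi)=0$, and $H^1(\GG_S,V_f\otimes\chi)$ maps isomorphically to $H^1(\Q_p,V_f\otimes\chi)/H^1_f$. Thus $\HH^2_\chi$ vanishes at $(t)$, and $\zz_\chi$ is non-zero in $\HH^1_\chi/t\subset H^1(\GG_S,V_f\otimes\chi)$. Now apply (c).
\end{proof}

Let $D=[R^{q+1}\to R^q]$ be a complex in degrees $1,2$ over a local ring $R$. We write $w(D)\in H^1(D)$ for the vector of signed maximal minors of its differential. Up to a unit it depends only on the quasi-isomorphism class of $D$, and it commutes with base change.

\begin{proposition}\label{prop:open}
Suppose that $\KK(f,\chi_0)$ holds. For every sufficiently large $\Sigma$, the condition $\KK(f,\chi_0\chi)$ holds for all $\chi$ in a neighbourhood of $\one$ in $\XX_\Sigma$.
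\end{proposition}
\begin{proof}
Choose Kato's auxiliary data as in \cite[\S13.9]{Kato}: a modular symbol with non-zero component of the relevant sign, and integers $c,d>1$ congruent to $1$ modulo $N$ and prime to $6pD_{\chi_0}$. Let $\Sigma$ contain the primes dividing $cdD_{\chi_0}$. Put $\YY=\XX_\Sigma$ and $\mathcal R=\Lambda\llbracket G_\YY\rrbracket$.

The Euler system of \cite[Example 13.3]{Kato} takes values in a fixed lattice. So for a fixed lattice $T\subset V_f\otimes\chi_0$ it gives classes $z_H\in H^1(\GG_S,T_H\otimes\Lambda)$. These are compatible in $H$ up to Euler factors at primes of $\LL\setminus\Sigma$. Such factors lift to units of $\mathcal R$ by the Taylor--Wiles condition. We divide $z_H$ by the factors at those of these primes which ramify in $K_H$, and obtain a compatible system. As in Lemma \ref{lem:matrix}, the complexes $\RG(\GG_S,T_H\otimes\Lambda)$ are the base changes of a single complex $D=[\mathcal R^{q+1}\to\mathcal R^q]$. We thus have two vectors $z=(z_H)_H$ and $w=w(D)$ in $\mathcal R^{q+1}$.

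Let $\chi\in\YY$. Up to a unit of $\Lambda[1/p]$, the class $z(\chi)$ is $\zz_{\chi_0\chi}$ multiplied by the two smoothing factors at $c,d$ and by the Euler factors at the primes $v\ne p$ dividing the level. Indeed, by \cite[Theorems 6.6, 9.7 and 12.5(1)]{Kato} the two sides have the same dual exponentials at all finite order cyclotomic twists, and these determine an element of $\HH^1_{\chi_0\chi}$. The factors just listed are non-zero. They are independent of $\chi$, because $\chi$ is trivial on $\GG_v$ for $v\in\Sigma$.

On the other hand $\Lambda[1/p]$ is a principal ideal domain. So $w(\chi)$ generates $\HH^1_{\chi_0\chi}$ times the characteristic ideal of $H^2$ of the specialization of $D$ at $\chi$. By the localization sequence this ideal is $\ch(\HH^2_{\chi_0\chi})\prod_{v\in\Sigma\setminus\{p\}}\ch(\HH^2_{\chi_0\chi,v})$. All the local terms, including the one at $p$, are again independent of $\chi$. Hence there are fixed non-zero $\eta,\eta'\in\Lambda$ such that
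\[
\eta\,z(\chi)=c_\chi\,\eta'w(\chi)\qquad\text{for all }\chi\in\YY,
\]
where $c_\chi$ generates $\mathfrak c_{\chi_0\chi}$. By (b) we have $c_\chi\in\Lambda[1/p]$.

The norm $\|\sum a_jt^j\|=\max_j|a_j|_p2^{-j}$ on $\Lambda[1/p]$ is multiplicative. For $\xi\in\mathcal R$ the map $\chi\mapsto\xi(\chi)$ is continuous for this norm, since each coefficient of $\xi$ is an integral measure. Choose a coordinate $i$ with $w_i(\one)\ne0$. Then $c_\chi=\eta z_i(\chi)/(\eta'w_i(\chi))$ is continuous at $\one$. Since $|c_\chi(0)-c_\one(0)|_p\le\|c_\chi-c_\one\|$ and $c_\one(0)\ne0$, we get $c_\chi(0)\ne0$ near $\one$.
\end{proof}

\subsection{Proof of the finiteness theorem}
\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:digits} we have $\mu<\infty$ if and only if $\prod_iL^*_{f_i}(\chi)\ne0$ for some $\chi\in\XX$. Such a $\chi$ is regular, and it satisfies every $\KK(f_i,\chi)$ by Lemma \ref{lem:converse}.

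Conversely, let $\chi_0$ be as in the theorem. Choose $\Sigma$ and a neighbourhood $W\subset\XX_\Sigma$ of $\one$ for which Proposition \ref{prop:open} applies to all the $f_i$. A finite intersection of open dense sets is dense. So by Theorem \ref{thm:dense} there is $\chi\in W$ with $H^1_f(\Q,V_{f_i}\otimes\chi_0\chi)=0$ for all $i$. By Lemma \ref{lem:converse} all the central values at $\chi_0\chi$ are non-zero. Finally $\chi_0\chi$ is regular, because $\chi$ is locally trivial at the exceptional primes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
We check $\KK(f,\one)$. In case (1) this is Lemma \ref{lem:converse}. The main conjecture after inverting $p$ is \cite[Theorem 2.6]{BT1} in case (2). It follows from \cite[Theorem 1.1.2]{BCS} and \cite[\S17.13]{Kato} in case (3), and from \cite{BSTW} and \cite[Theorem 7.4]{Kob} in case (4). In case (5) the element $\zz_\one$ has non-zero image in $H^1(\Q,V_f)$ by \cite[Theorem A]{BDV}, and we conclude by (b).
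\end{proof}

\section{On the values of the constants}
In this section we assume (H) and work in case (II). We first identify the horizontal $p$-adic $L$-function of $E_j$ with $\det A_j$. We then show that the entries of the $A_j$ satisfy no divided power relation modulo $p$.

\subsection{A determinant formula}
Let $E=E_j$ and $T=T_pE$. As $p\ge5$, the representation on $T$ is surjective. Let $K/\Q$ be a finite abelian $p$-extension, let $R=\Z_p[\Gal(K/\Q)]$, and let $S$ consist of $p$, the bad primes of $E$ and the primes ramified in $K$. Kato's class $z_K\in H^1(\GG_S,T\otimes R)$ is normalized by
\begin{equation}\label{eq:erl}
\sum_{\gamma\in\Gal(K/\Q)}\chi(\gamma)\,\gamma(\exp^*z_K)=L_S(E,\chi,1)/\Omega_E^+ .
\end{equation}
Here $\exp^*z_K\in K\otimes\Q_p$ is taken with respect to the N\'eron differential, and $L_S$ omits the Euler factors at $S$. We use two known results.
\begin{itemize}
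\item[(d)] The class $z_K$ lies in the image of the inverse determinant of $\RG(\GG_S,T\otimes R)$, that is, $z_K\in R\cdot w(\RG(\GG_S,T\otimes R))$. This is due to Bullach and Burns \cite[\S9]{BB}, see also \cite[\S1.2]{BH}.
\item[(e)] Kato's main conjecture for $T$ over $\Q_\infty$ holds integrally. This follows from \cite[Theorem 1.1.2]{BCS} in the ordinary case and from \cite{BSTW} in the supersingular case, see also \cite{CS}.
\end{itemize}
The next proposition is a descent computation of a familiar kind, compare \cite{BMC,BH}.

\begin{proposition}\label{prop:det}
We have $\nu_{E_j}=u\det A_j$ with $u\in\Z_p\llbracket G\rrbracket^\times$.
\end{proposition}
\begin{proof}
By compactness it suffices to work in $R=R_H$, where $H$ consists of the characters of conductor dividing $L=\ell_1\cdots\ell_n$. Put $K=K_H$. Removing good primes other than $p$ from $\Sigma$ does not change the Selmer complex of $E$, so we let $\Sigma$ consist of $p$ and the bad primes of $E$.

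Apply (d) to the finite layers of $K\Q_\infty$. By compactness we get $z=cw$ in $H^1(\GG_S,T\otimes\Lambda[G_H])$ for some $c\in\Lambda[G_H]$. Passing from $\Z[1/p]$ to $\GG_S$ multiplies the zeta element and the characteristic ideal of $H^2$ by the same Euler factors. So (e) says that the image of $c$ in $\Lambda$ is a unit. Since $\Lambda[G_H]$ is local, $c$ is a unit. Thus $z_K$ generates $R\cdot w(\RG(\GG_S,T_H))$.

Suppose that $D'\to D\to D''$ is a triangle of two-term complexes of free modules in degrees $1,2$, where $D'$ has a square differential $B$ and $w(D'')$ is defined. Then $w(D)$ maps to $\det(B)\,w(D'')$ up to a unit, as one sees by representing $D$ by a block triangular matrix. We apply this to \eqref{eq:triangle}, and then to the dual of the $p$-adically completed sequence
\[
0\to\widehat E(p\OO_K\otimes\Z_p)\to\bigoplus_{v\in\Sigma}E(K\otimes\Q_v)^\wedge\to\bigoplus_{v\in\Sigma}\widetilde E^{\mathrm{ns}}(\OO_K/v)^\wedge\to0 .
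\]
The $v$-th term on the right is presented by Frobenius minus $\sigma_v$ on $T_p(\widetilde E^{\mathrm{ns}})\otimes R$, where $\sigma_v\in G_H$ is the Frobenius element. Up to a unit this presentation has determinant $vP_v$, where
\[
P_v=1-a_E(v)v^{-1}\sigma_v+\epsilon_vv^{-1}\sigma_v^2
\]
and $\epsilon_v$ is $1$ for good and $0$ for bad reduction. The map $\exp^*$ identifies the dual of the term on the left with $p^{-1}\OO_K\otimes\Z_p$, on which $\gamma\in G_H\subset R$ acts as the automorphism $\gamma^{-1}$. The module $\OO_K\otimes\Z_p$ is free on $\xi=\operatorname{Tr}_{\Q(e^{2\pi i/L})/K}e^{2\pi i/L}$. We conclude that
\[
\exp^*z_K=u'\det(A_j)\prod_{v\in\Sigma}P_v\cdot\xi\qquad\text{with }u'\in R^\times.
\]

Insert this in \eqref{eq:erl}. The Euler factors at $\Sigma$ are non-zero and cancel. We have $\sum\chi(\gamma)\gamma(\xi)=\mathfrak g(\chi)\prod_{\ell\mid L/D_\chi}(-\chi(\ell))$ and $\mathfrak g(\chi)\mathfrak g(\overline\chi)=D_\chi$, so
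\[
\mathfrak g(\overline\chi)\frac{L(E,\chi,1)}{\Omega_E^+}=L\cdot\chi(u'\det A_j)\prod_{\ell\mid L/D_\chi}\big(a_E(\ell)-\chi(\ell)-\ell\overline\chi(\ell)\big)^{-1}.
\]
For $\ell\mid L$ let $N_\ell\in R$ be the sum of the elements of the inertia group, and define $\sigma_\ell\in G_H$ by $\chi(\sigma_\ell)=\chi^{(\ell)}(\ell)$. Comparing with \eqref{eq:Lstar} we find
\[
\nu_E=L\,u'\det(A_j)\prod_{\ell\mid L}\Big(a_E(\ell)-\sigma_\ell-\sigma_\ell^{-1}\big(1+\tfrac{\ell-1}pN_\ell\big)\Big)^{-1}.
\]
The element in parentheses has augmentation $a_E(\ell)-1-\ell$, so it is a unit.
\end{proof}

\subsection{The \texorpdfstring{$\mu$}{mu}-invariant}
Let $Y=\operatorname{diag}(Y_1,\dots,Y_s)$, where $Y_j$ is an $r_j\times r_j$ matrix of indeterminates. By Lemma \ref{lem:PD} we may substitute $A$ for $Y$ in any element of $\Z_p\langle Y\rangle$.

\begin{proposition}\label{prop:free}
If $\LL$ has upper density $\delta>0$, then the map $\Z_p\langle Y\rangle/p\to\F_p\llbracket G\rrbracket$ given by $\Phi\mapsto\Phi(A)$ is injective.
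\end{proposition}
\begin{proof}
Suppose not, and let $\Phi\ne0$ be an element of the kernel of least degree. It is not constant. Differentiation sends $y^a/a!$ to $y^{a-1}/(a-1)!$, so some partial derivative of $\Phi$ is non-zero modulo $p$. It therefore suffices to show that all the elements $h_{ab}=(\partial\Phi/\partial Y_{ab})(A)$ of $\F_p\llbracket G\rrbracket$ vanish.

Let $H$ consist of the characters of conductor dividing $\ell_1\cdots\ell_n$. Let $\mathfrak a$ and $\mathfrak h$ be the ideals of $\F_p[G_H]$ generated by the entries of $A$ and by the $h_{ab}$, respectively. We apply Section \ref{sec:deriv} with $\Omega=\F_p[G_H]/\mathfrak a$.

\emph{Step 1: the matrices $\alpha(\sigma,\sigma')$ span $\bigoplus_jM_{r_j}(\Omega)$ over $\Omega$.} We first note that $H^1(\Gal(F/\Q),E_j[p])=0$, by inflation and restriction. Indeed $H^1(\mathrm{GL}_2(\F_p),\F_p^2)=0$, because $-1$ is central. There is also no non-zero equivariant homomorphism $\Gal(F/\Q(E_j[p]))\to E_j[p]$. This is because $G_H$ is central, while $\Gal(F_0/\Q)$ is a subdirect product of copies of $\mathrm{GL}_2(\F_p)$ and so has no composition factor of order $p$.

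Modulo $\mm$ the $x_b$ form bases of the groups $\Sel_p(E_j/\Q)$. By what we just saw, they remain linearly independent on $\GG_F$. Since the $E_j[p]$ are absolutely irreducible and pairwise non-isomorphic, the map $(x_b)_b:\GG_F\to\bigoplus_jE_j[p]^{r_j}$ is surjective. The same holds for the $y_a$. So every matrix unit in a diagonal block occurs as some $\alpha(\sigma,\sigma')\bmod\mm$. Nakayama's lemma finishes this step.

\emph{Step 2: a bounded power of $\mm$ kills $\mathfrak h$.} Consider the $\Omega$-linear map
\[
\Theta:\bigoplus_jM_{r_j}(\Omega)\to\mathfrak h/\mathfrak a\mathfrak h,\qquad B\mapsto\sum h_{ab}B_{ab}.
\]
Since $\Phi(A)=0$, Lemma \ref{lem:PD} gives $\Theta(\partial_\psi A)=0$ whenever $\partial_\psi A\equiv0\bmod\mm$. Let $\BB_0$ be the group of elements of $\BB$ which vanish modulo $\mm$. By Proposition \ref{prop:comm}(1), $\Theta(\BB_0)$ has dimension at most $c=\lfloor\log_p(1/\delta)\rfloor$.

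Let $\mm^\pm$ be the eigenspaces of $\iota$ on $\mm$, and put $\beta_\pm=\alpha(\sigma,\sigma')\mp\alpha(\sigma',\sigma)$. By \eqref{eq:twist} we have $\mm^\pm\beta_\pm\subset\BB_0$. So $\mm^\pm\Theta(\beta_\pm)$ is a module of length at most $c$ over the local ring $\F_p\oplus\mm^+$, and it is killed by $(\mm^+)^c$. The ideal generated by $\mm^-$ is $\mm$, and the ideal generated by $\mm^+$ contains $\mm^2$. Hence $\mm^{2c+2}$ kills $\Theta(\beta_+)$ and $\Theta(\beta_-)$, and therefore $\Theta(\alpha(\sigma,\sigma'))$. By Step 1 we obtain
\[
\mm^{2c+2}\mathfrak h\subset\mathfrak a\mathfrak h .
\]
The ideal $\mathfrak a$ has at most $r^2$ generators, each with $p$-th power zero, so $\mathfrak a^{pr^2+1}=0$. Iterating the inclusion gives $\mm^{c'}\mathfrak h=0$ with $c'=(2c+2)(pr^2+1)$. This exponent is independent of $n$.

Now suppose that some $h_{ab}$ is non-zero at level $n_0$. Then $h_{ab}X_{n_0+1}\cdots X_{n_0+c'}$ is non-zero at level $n=n_0+c'$, which contradicts Step 2.
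\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
The coefficients of $(\det Y_j)^{m_j}$ in the divided power basis are its partial derivatives of order $r_jm_j$. Since the $Y_j$ involve disjoint sets of variables,
\[
\Phi=\prod_j\frac{(\det Y_j)^{m_j}}{g(r_j,m_j)}
\]
lies in $\Z_p\langle Y\rangle$ and is non-zero modulo $p$. By Lemma \ref{lem:PD} and Proposition \ref{prop:free}, $\Phi(A)$ is integral and non-zero modulo $p$. By Proposition \ref{prop:det} the measure $\nu$ is a unit times $\Phi(A)\prod_jg(r_j,m_j)$. The formula now follows from Lemma \ref{lem:digits}.

Let $r\ge1$. The ideal of divided power polynomials without constant term is stable under divided powers, so $m!\mid g(r,m)$. The diagonal monomial shows that $g(r,m)\mid(m!)^r$. Every coefficient is a multiple of a product of $r^2$ factorials $a!$, with $a\le m$ and $\sum a=rm$. The remaining claims follow, since $v_p(a!)=a/(p-1)+O(\log 2m)$.
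\end{proof}

\subsection{The \texorpdfstring{$\lambda$}{lambda}-invariant}
\begin{proof}[Proof of Theorem \ref{thm:lambda}]
Modulo $p$ write $A=\sum_iB_iX_i+(\text{terms of higher degree})$. Take $H$ trivial in Section \ref{sec:deriv}. Then $B_i=\partial_{\chi_i}A$ is block diagonal, with blocks $B_{i,j}\in M_{r_j}(\F_p)$. By Proposition \ref{prop:det}, $\nu\bmod p$ has no terms of degree less than $\varrho$. Up to a non-zero scalar, its part of degree $\varrho$ is
\begin{equation}\label{eq:leading}
\prod_j\det\Big(\sum_iB_{i,j}X_i\Big)^{m_j}.
\end{equation}
The least integer with digit sum at least $\varrho$ is $\lambda_0$, and it is the index of the monomial $X^{\mathbf a_0}=X_1^{p-1}\cdots X_a^{p-1}X_{a+1}^b$. By Lemma \ref{lem:digits}, if $\mu=0$ then $\lambda$ has digit sum at least $\varrho$. Moreover $(\mu,\lambda)=(0,\lambda_0)$ exactly when $X^{\mathbf a_0}$ occurs in \eqref{eq:leading}.

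Fix bases $(x_l)$ of the groups $\Sel_p(E_j/\Q)$ independently of $\LL$, and take $y_l=x_l$ via the Weil pairing. This can be arranged by constant changes of basis in $A$. By the surjectivity in Step 1 of Proposition \ref{prop:free}, we can choose $\sigma,\sigma'$ such that $\langle x_l(\sigma),x_l(\sigma')\rangle=1$ and all the other basis elements vanish at $\sigma$ and $\sigma'$. The Weil pairing is alternating, so $\alpha(\sigma,\sigma')-\alpha(\sigma',\sigma)$ is twice the $l$-th diagonal matrix unit. Hence $\BB$ contains all diagonal matrices. By Proposition \ref{prop:comm}(2), we can make $B_i$ a non-zero multiple of any prescribed diagonal matrix by requiring $\ell_i$ to lie in a set of positive density.

Let $\mathcal P_0$ be the set attached to the zero matrix. If $\varrho>0$, then $X^{\mathbf a_0}$ involves $X_1$, so it does not occur in \eqref{eq:leading} when $\ell_1\in\mathcal P_0$. Since $\mu=0$ by Theorem \ref{thm:mu}, this proves (1).

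For (2), take $B_i=\operatorname{diag}(\beta_{li})_l$ for $i\le a+1$, and write $m(l)=m_j$ when $l$ lies in the $j$-th block. The coefficient of $X^{\mathbf a_0}$ in \eqref{eq:leading} is
\[
\sum_{(n_{li})}\ \prod_l m(l)!\prod_i\frac{\beta_{li}^{n_{li}}}{n_{li}!}.
\]
The sum runs over the matrices of non-negative integers with row sums $m(l)$ and column sums $p-1,\dots,p-1,b$. Such matrices exist, because both families of sums total $\varrho$. Since $m(l)<p$, this is a non-zero polynomial over $\F_p$ of degree less than $p$ in each $\beta_{li}$. So it is non-zero at some point with coordinates in $\F_p$, and rescaling the $B_i$ by non-zero constants preserves this. Let $\mathcal P_i$ be the set attached to the resulting $B_i$. Then $(\mu,\lambda)=(0,\lambda_0)$. Finally $\lambda_0<p^{a+1}-p^a$, so Lemma \ref{lem:digits} gives \eqref{eq:KN} for all $n\ge a+1$.
\end{proof}

\end{document}
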